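# The mixed problem for the heat equation in time-varying domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mixed Dirichlet–Neumann problem for the heat equation with $L_q$ data in the time-varying graph domains of Hofmann and Lewis. These are Lipschitz in space with an arbitrary constant, and have a half time derivative that is small in BMO. The Dirichlet set may be any measurable set in space-time with a lower density bound, and nothing is assumed about the separation. For $q>1$ close to $1$ there is a unique solution whose gradient has its non-tangential maximal function in $L_q$. If the configuration is close at every scale to stationary ones on which the Laplace mixed problem is solvable in $L_p$, $p\le2$, the same holds for any given $q\in(1,p)$. This gives the optimal range $1<q<2$ for nearly flat boundaries and Lipschitz separations in any number of variables. We also construct domains with arbitrarily small time oscillation, and corkscrew Dirichlet sets, for which the problem has no solution for any $q\in[1,2]$.

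## 1. Introduction

Let $d\ge2$ and let
$$\mathcal Q=\{(t,x^1,x')\in\mathbb R\times\mathbb R\times\mathbb R^{d-1}:\ x^1>\psi(t,x')\}$$
be a domain whose shape changes with time. Its boundary is split into a measurable set $\mathcal D$ and its complement $\mathcal N$, with separation $\Lambda=\partial\mathcal D$. We study the problem
$$
\begin{cases}
u_t-\Delta u=0&\text{in }\mathcal Q,\\
\partial_\nu u=g_{\mathcal N}&\text{on }\mathcal N,\\
u=g_{\mathcal D}&\text{on }\mathcal D,\\
\boldsymbol N(Du)\in L_q(\partial\mathcal Q).
\end{cases}\tag{1.1}
$$
Here $\boldsymbol N$ is the non-tangential maximal function, and the boundary conditions hold as non-tangential limits almost everywhere.

For the Laplace equation on Lipschitz domains, this question was posed by Kenig [K, Problem 3.2.15]. The function $\operatorname{Im}(x+iy)^{1/2}$ shows that $q=2$ fails even on a half-plane, although it is allowed on creased domains [B94]. Ott and Brown [OB] and Taylor, Ott and Brown [TOB] obtained solvability for $q$ near $1$. The latter paper requires a corkscrew condition on $\mathcal D$ and a separation of dimension close to $d-2$. Explicit ranges of $q$ were found in [BC, DL20], and variable coefficients were recently treated by Dong and Ulmer [DU].

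For the heat equation, the pure problems on Lipschitz cylinders were solved by Brown [B90]. On moving graphs the natural condition is $D_t^{1/2}\psi\in\mathrm{BMO}$. It was introduced by Lewis and Murray [LM], and it is necessary already for the Dirichlet problem [BHMN]. When this BMO norm is small, Hofmann and Lewis solved the Neumann and regularity problems in $L_p$, $1<p\le2$ [HL96, HL99, HL05]. See [D, DLP] for recent work on the pure problems.

Less is known about the parabolic mixed problem. Weak solutions were studied in [S97b, KC, CDL]. Our starting point is the paper of Dong and Li [DL21], which treats bounded Lipschitz cylinders under three hypotheses: the corkscrew condition, continuity of $\mathcal D$ in time, and a dimension bound for $\Lambda$. They obtain solvability for $q=1$ and $q$ near $1$. They reach $q<(m+2)/(m+1)$ when the boundary is nearly flat and $\Lambda$ is close to a Lipschitz graph in $m$ variables. They name time-varying domains as the next problem. To our knowledge, (1.1) has not been solved on such domains.

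The existing arguments start either from $q=2$ or from Hardy space estimates for energy solutions. Neither is available here. The exponent $q=2$ fails at the separation, and the Hardy space estimate is false on Hofmann–Lewis domains even for the pure Neumann problem [HL98]. Moreover, the velocity of the boundary is only a distribution, so the usual energy inequality is lost.

In this paper we solve (1.1) on Hofmann–Lewis domains. For $q$ near $1$ we need only a density bound on $\mathcal D$, so the continuity and dimension hypotheses disappear, even when $\mathcal Q$ is a cylinder. For larger $q$ we reduce the question to the Laplace equation. An example shows that the admissible motion of the boundary must depend on the density of $\mathcal D$. We treat graph domains only, and our smallness constants are not explicit.

We work with the heat flux $\mu$ through $\mathcal D$. For nonnegative solutions, a compactness argument bounds averages of $\mu$ from above by one interior value of $u$ at an earlier time. A comparison with the Green function bounds $\mu$ from below by the same value on a fixed portion of $\mathcal D$. Together these give a reverse Hölder inequality, which improves itself as in Gehring's lemma [G, I]. Solutions are constructed by capping the flux, a form of the partial balayage of Gustafsson and Sakai [GS]. For larger $q$ we also use the good-$\lambda$ method of [CP, Sh] and an iteration of De Silva and Savin [DS].

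## 2. Notations and main results

### 2.1. Notations and function spaces

We identify $\partial\mathcal Q$ with $\mathbb R^d$ through $Z=(t,x')$ and use Lebesgue measure there. Distances in $x'$ are taken in the maximum norm, $B'_r(x')$ is the corresponding ball, and
$$\Delta_r(Z)=(t-r^2,t+r^2)\times B_r'(x').$$
The *height* of $(t,x)$ is $x^1-\psi(t,x')$. The box $\mathcal Q_r(Z)$ consists of the points above $\Delta_r(Z)$ with height in $(0,r)$. The point of height $r$ above $(t\pm4r^2,x')$ is denoted by $A_r^\pm(Z)$. The center is omitted when $Z=0$.

We write $u_h(Z)$ for the value of $u$ at height $h$ above $Z$, and $u_0$ for the non-tangential limit. The parabolic cones defining $\boldsymbol N$ have a large aperture depending on $d$ and the spatial Lipschitz constant of $\psi$. We put
$$\partial_\nu u=D'\psi\cdot D'u-D_1u,$$
which is the outer normal derivative multiplied by $(1+|D'\psi|^2)^{1/2}$.

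Let $\mathcal M$ be the uncentered maximal operator over the cubes $\Delta_r(Z)$, and $\mathcal M_sf=(\mathcal M|f|^s)^{1/s}$. Let $\mathcal M_t$ be the maximal operator in $t$ alone. The operators $D_t^{1/2}$ and $\mathsf H$ have symbols $|\tau|^{1/2}$ and $-i\operatorname{sgn}\tau$, and $\|\cdot\|_*$ is the parabolic BMO norm. The average of $f$ over $\Delta$ is $(f)_\Delta$.

For $1<q\le2$, let $\dot{\mathcal L}^1_q$ be the space of $F\in L_{q^*}(\mathbb R^d)$, $1/q^*=1/q-1/(d+1)$, with finite norm $\|D'F\|_q+\|D_t^{1/2}F\|_q$. The space $\dot{\mathcal L}^1_q(\mathcal D)$ consists of restrictions, with the quotient norm. As part of the definition, a *solution* of (1.1) is required to have $u_0\in\dot{\mathcal L}^1_q$.

### 2.2. Assumptions and main results

**Assumption 2.1** $(M,\varepsilon)$**.** We have
$$|\psi(t,x')-\psi(\tau,y')|\le M|x'-y'|+\varepsilon|t-\tau|^{1/2},\qquad\|D_t^{1/2}\psi\|_*\le\varepsilon .$$

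The constant $M$ is arbitrary. In particular, $\mathcal Q$ need not be a small perturbation of any one cylinder.

**Assumption 2.2** $(\kappa)$**.** We have $|\mathcal D|>0$, and $|\mathcal D\cap\Delta_r(Z)|\ge\kappa|\Delta_r|$ for all $Z\in\mathcal D$ and $0<r<\operatorname{diam}\mathcal D$.

This follows from the corkscrew condition. It allows sets without interior points, and sets that appear or disappear abruptly in time.

For the third assumption, a *model* is a pair $(\bar\psi,\Sigma)$ of the following kind. The function $\bar\psi$ is $M$-Lipschitz on $\mathbb R^{d-1}$, with $\bar\psi(0)=0$. The set $\Sigma\subset\mathbb R^{d-1}$ is open, $0\in\partial\Sigma$, and $\Sigma\cap B_r'(y')$ contains a ball of radius $\kappa r$ whenever $y'\in\partial\Sigma$ and $r\le1$. Put $\delta=\operatorname{dist}(\cdot,\partial\Sigma)$.

The model is *$(p,L)$-admissible* if there is a positive harmonic function $v$ in $T=\{x'\in B'_1,\ 0<x^1-\bar\psi(x')<1\}$, with $\partial_\nu v=0$ weakly above $B_1'\setminus\overline\Sigma$, such that
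$$v_{1/2}(0)\ge1,\qquad\|v\|_{W^1_2(T)}\le L,\qquad\int_{\Sigma\cap B'_{1/2}}\Big(\frac{v_{\delta(x')}(x')}{\delta(x')}\Big)^pdx'\le L .\tag{2.1}$$

**Assumption 2.3** $(\varepsilon,p,L)$**.** For every $Z\in\Lambda$ and $r>0$, after translating the boundary point $Z$ to the origin and rescaling $\Delta_r$ to $\Delta_1$, there is a $(p,L)$-admissible model such that $|\psi-\bar\psi|\le\varepsilon$ on $\Delta_1$, and $\mathcal D$ coincides with $\mathbb R\times\Sigma$ in $\Delta_1\cap\{\delta>\varepsilon\}$.

**Theorem 2.4.**

(a) *(Uniqueness) Let $q\in(1,2]$, and let Assumption 2.1 hold with $\varepsilon=\varepsilon(d,M,q)>0$ small enough. Then, for every measurable $\mathcal D$, problem (1.1) has at most one solution.*

(b) *(Existence) There is $q_0=q_0(d,M,\kappa)\in(1,2)$ with the following property. For $q\in(1,q_0)$ there is $\varepsilon=\varepsilon(d,M,\kappa,q)>0$ such that, under Assumptions 2.1 and 2.2, problem (1.1) has a solution for all $g_{\mathcal N}\in L_q(\mathcal N)$ and $g_{\mathcal D}\in\dot{\mathcal L}^1_q(\mathcal D)$. It satisfies*
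$$\|\boldsymbol N(Du)\|_{q}+\|u_0\|_{\dot{\mathcal L}^1_q}\le C\big(\|g_{\mathcal N}\|_{L_q(\mathcal N)}+\|g_{\mathcal D}\|_{\dot{\mathcal L}^1_q(\mathcal D)}\big),\tag{2.2}$$
*where $C=C(d,M,\kappa,q)$.*

**Theorem 2.5.** *Let $1<q<p\le2$. There is $\varepsilon=\varepsilon(d,M,\kappa,p,L,q)>0$ such that, under Assumptions 2.1–2.3, problem (1.1) has a unique solution for all data as above. It satisfies (2.2), with $C$ also depending on $p$ and $L$.*

**Corollary 2.6.** *Suppose Assumptions 2.1 and 2.2 hold. In each of the following cases, (1.1) is uniquely solvable with the estimate (2.2) if $\varepsilon$ is small enough, depending on $q$ and the other constants.*

(a) *We have $1<q<p\le2$. The time slices $\Sigma_t$ of $\mathcal D$ are open and satisfy the corkscrew condition with constant $\kappa$. The sets $\Sigma_t$ and $\Sigma_\tau$ coincide outside the $\varepsilon|t-\tau|^{1/2}$-neighborhood of $\partial\Sigma_t$. Variational solutions of the Laplace mixed problem on the slices of $\mathcal Q$ satisfy the elliptic counterpart of (2.2) with exponent $p$, uniformly in $t$.*

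(b) *We have $1<q<2$. The approximation in Assumption 2.3 holds with $\bar\psi$ linear and, after a rotation in $x'$, with $\Sigma=\{x^2>\varphi(x^3,\dots,x^d)\}$ for an $M$-Lipschitz function $\varphi$.*

Case (b) is the graph version of the flatness hypothesis of [DL21] with $m=d-2$. There the range is $q<d/(d-1)$. The range $q<2$ is optimal.

**Theorem 2.7.** *For every $\varepsilon>0$ there are a function $\psi=\psi(t)$ satisfying Assumption 2.1 $(0,\varepsilon)$, an open set $\mathcal D$ satisfying the corkscrew condition at all scales, and $g_{\mathcal N}\in C_c^\infty$, such that for no $q\in[1,2]$ does any caloric function satisfy (1.1) with $g_{\mathcal D}=0$.*

For small $\varepsilon$ both pure problems are solvable on these domains in $L_2$, and in $L_p$ for any $p\in(1,2)$ prescribed in advance.

Section 3 collects known results and proves a maximum principle. Section 4 contains the main estimate for the flux. Theorem 2.4 is proved in Section 5, Theorem 2.5 and Corollary 2.6 in Section 6, and Theorem 2.7 in Section 7.

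## 3. Preliminary

### 3.1. Layer potentials and caloric measure

Let $\Gamma$ be the heat kernel and
$$\mathcal Sf(X)=\int\Gamma\big(X-(\tau,\psi(\tau,y'),y')\big)f(\tau,y')\,d\tau dy'.$$
We call $u=\mathcal Sf$ a *potential* if $f\in L_p$ for some $p\in(1,2]$, and we put
$$H_u=\boldsymbol N(Du)+\mathcal M_t(D_t^{1/2}u_0).$$
Under Assumption 2.1 with $\varepsilon\le1$, the following is known [LM, H, HL96]. The functions $u$ and $Du$ have non-tangential limits a.e. from both sides, $\partial_\nu u$ jumps by $f$ across the graph, and $\|H_u\|_p\le C(d,M,p)\|f\|_p$.

**Theorem 3.1** (Hofmann and Lewis [HL96, HL99, HL05])**.** *For $p\in(1,2]$ there is $\varepsilon_p=\varepsilon_p(d,M)\in(0,1)$ such that, under Assumption 2.1 with $\varepsilon\le\varepsilon_p$, the maps*
$$f\mapsto(\mathcal Sf)_0,\quad L_p\to\dot{\mathcal L}^1_p,\qquad\qquad f\mapsto\partial_\nu\mathcal Sf,\quad L_p\to L_p,$$
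*are isomorphisms. Their inverses are bounded by $C(d,M,p)$.*

These papers use another half-order time derivative. For fixed $M$ the two smallness conditions are equivalent [HL96, Section 7].

From now on $\varepsilon\le\varepsilon_2$, and $\varepsilon\le\varepsilon_p$ for each of the finitely many exponents $p$ at which Theorem 3.1 is used. Let $\mathcal Rg$ be the potential with $\partial_\nu\mathcal Rg=g$. By Theorem 3.1 and Hölder's inequality,
$$\|H_{\mathcal Rg}\|_p\le C\|g\|_p,\qquad|(\mathcal Rg)_h|\le Ch^{1-(d+1)/p}\|g\|_p .\tag{3.1}$$

Let $G$ be the Dirichlet Green function and $\omega^X$ the caloric measure, which is absolutely continuous [LM]. Since $G(X,\cdot)$ vanishes on the boundary, Fubini's theorem gives
$$u(X)=\int u_0\,d\omega^X\quad\text{for every potential }u.\tag{3.2}$$

Let $A=A_r^-(Z)$, and let $k$ be the density of the adjoint caloric measure with pole $A$. The $L_2$ theory [HL96] and the $A_\infty$ property [LM] give
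$$\|k\|_2\le Cr^{-(d+1)/2},\qquad|\{k<cr^{-d-1}\}\cap\Delta_r(Z)|\le\tfrac\kappa2|\Delta_r|,\tag{3.3}$$
with $C=C(d,M)$ and $c=c(d,M,\kappa)>0$. The function $\Gamma(\cdot-A)-\mathcal Sk$ equals $G(\cdot,A)$ in $\mathcal Q$ and vanishes below the graph. Hence $\partial_\nu G(\cdot,A)=-k$.

We use repeatedly the following observation, obtained by moving along the inner normal. If $w\ge0$ near the boundary and $w$, $Dw$ have non-tangential limits a.e., then
$$\partial_\nu w\le0\quad\text{a.e. on }\{w_0=0\}.\tag{3.4}$$

**Lemma 3.2.** *Let $u\ge0$ be a potential, and put $a_r(Z)=u(A_{2r}^-(Z))/r$.*

(a) *Outside a subset of $\Delta_r(Z)$ of measure at most $\frac\kappa2|\Delta_r|$, we have $-\partial_\nu u\ge c\,a_r(Z)$ on $\{u_0=0\}\cap\Delta_r(Z)$, where $c=c(d,M,\kappa)>0$.*

(b) *If $u_0=0$ a.e. on $\Delta_{4r}(Z)$, then $(|\partial_\nu u|^2)^{1/2}_{\Delta_r(Z)}\le C(d,M)\,u(A_{4r}^+(Z))/r$.*

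*Proof.* By Harnack's inequality and the maximum principle, $u\ge cr^{d+1}a_r(Z)G(\cdot,A_r^-(Z))$ outside a small cube around the pole. Now (3.4) and (3.3) give (a).

In (b), $u$ vanishes continuously on $\Delta_{4r}(Z)$, by (3.2) and the Carleson estimate. The local comparison theorem [LM, N] gives $u\le Cr^du(A_{4r}^+(Z))G(\cdot,A_{8r}^-(Z))$ near $\Delta_r(Z)$. Apply (3.4) and (3.3) again. ∎

**Lemma 3.3.** *Let $u$ be caloric, with $\boldsymbol N(Du)\in L_p$ for some $p\in[1,2]$. If $u_0=0$ a.e. for $t<T$, then $u=0$ for $t<T$. In particular, every solution of (1.1) is a potential.*

*Proof.* For $t<T$ we have $|u_h|\le h\boldsymbol N(Du)$. Let $\eta$ be a smooth cut-off at height $h$, and $\chi$ a cut-off at distance $R$ from $X$. Write $u(X)=\int G(X,\cdot)(\partial_t-\Delta)(u\eta\chi)$.

The terms with derivatives of $\eta$ are at most $C\|\boldsymbol N(Du)\|_{L_1(\Delta_{CR})}$ times the supremum of $G(X,\cdot)$ at heights comparable to $h$. They tend to zero as $h\to0$. The remaining terms are at most $CR^{-d}\|\boldsymbol N(Du)\|_{L_1(\Delta_{CR})}\le CR^{1-(d+1)/p}$, which tends to zero as $R\to\infty$.

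For the last assertion, subtract the potential with the same trace. ∎

### 3.2. Weak formulation and maximum principle

**Lemma 3.4.** *Let $u=\mathcal Sf$ with $f\in L_p$, and let $1<s\le p\le 2$. Let $\Phi\in C_c^\infty(\Delta_R)$ and $\phi=\Phi(t,x')\zeta(x^1)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $\psi(\overline{\Delta_R})$. Then*
$$\int_{\mathcal Q}(Du\cdot D\phi-u\phi_t)=\int\Phi\,\partial_\nu u-\mathcal E,\qquad\mathcal E=\int\mathsf HD_t^{1/2}(\Phi u_0)\,D_t^{1/2}\psi,\tag{3.5}$$
*and*
$$|\mathcal E|\le C(d,s,R,\Phi)\,\varepsilon\,\big\|H_u+|u_0|\big\|_{L_s(\Delta_{2R})}.\tag{3.6}$$

*Proof.* Put $W=\Phi u_0$. For fixed $x'$, write $u_0(\cdot,x')$ as the Riesz potential of $1_{\{|t|<4R^2\}}D_t^{1/2}u_0$ plus a remainder. For $|t|<R^2$, the time derivative of the remainder is bounded by $C\mathcal M_t(D_t^{1/2}u_0)$. Hence
$$\|W\|_s+\|D_t^{1/2}W\|_s\le C\big\|H_u+|u_0|\big\|_{L_s(\Delta_{2R})}.$$

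The function $\mathsf HD_t^{1/2}W$ is supported in $\mathbb R\times B_R'$ and has mean zero in $t$. For $|t|>2R^2$ it is bounded by $C|t|^{-3/2}\int|W(\tau,x')|\,d\tau$. By the John–Nirenberg inequality, the $L_{s'}$ average of $D_t^{1/2}\psi-(D_t^{1/2}\psi)_{\Delta_R}$ over $\{|t|<4^iR^2\}\times B'_R$ is at most $C(i+1)\varepsilon$. Summing in $i$ proves (3.6). The same bounds show that $\mathcal E$ is continuous under weak convergence of $(W,D_t^{1/2}W)$ in $L_s$, together with convergence of $D_t^{1/2}\psi$ in $L_{s',\mathrm{loc}}$ that is bounded in BMO.

Let $\psi^h$ be $2h$ plus the mollification of $\psi$ in $t$ at scale $h^2$, so that $h\le\psi^h-\psi\le3h$. The divergence theorem gives
$$\int_{\{x^1>\psi^h\}}(Du\cdot D\phi-u\phi_t)=\int\Phi\,\big(D'\psi^h\cdot D'u-D_1u-u\,\partial_t\psi^h\big)\Big|_{x^1=\psi^h}.$$
The gradient terms converge by dominated convergence.

Replacing $u$ by $u_0$ in the last term causes an error of at most $3\int|\Phi|\boldsymbol N(Du)\,h|\partial_t\psi^h|$. The function $h\partial_t\psi^h$ is bounded. It tends to zero locally in measure, being the convolution of $D_t^{1/2}\psi$ with a kernel of mean zero at scale $h^2$. So the error tends to zero. Finally, $\int W\partial_t\psi^h\to\mathcal E$. ∎

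**Lemma 3.5.** (a) *If $g\ge0$, then $\mathcal Rg\ge0$. The operators $\mathcal R$ for different exponents agree on their common domain.*

(b) *If $u=\mathcal Rg$ and $g\le0$ a.e. on $\{u_0>0\}$, then $u\le0$.*

*Proof.* (a) We may assume $g\in C_c^\infty$. Let $\psi^j$ be mollifications of $\psi$ in all variables. They satisfy Assumption 2.1. Let $u^j=\mathcal S^jf^j$ be the corresponding Neumann solutions.

The integral equation for $f^j$ has a kernel bounded by $C_j\min(\rho^{-d},\rho^{-d-1})$, where $\rho$ is the parabolic distance. Iterating the equation shows that $f^j$ is bounded and Hölder continuous. Thus $u^j$ is a classical solution that tends to zero at infinity. By Hopf's lemma it is nonnegative and independent of the exponent.

Along a subsequence, $f^j\rightharpoonup f$ in $L_p$. Then $u^j\to\mathcal Sf$ locally smoothly in $\mathcal Q$, and the traces converge weakly in $\dot{\mathcal L}^1_p$. Since $\boldsymbol N(Du^j)$ is bounded in $L_p$, we may pass to the limit in (3.5). This gives $\partial_\nu\mathcal Sf=g$, so $\mathcal Rg=\lim u^j$.

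(b) Strichartz's characterization of $\|D_t^{1/2}F\|_p$ by first differences [St67] shows that $u_0^+\in\dot{\mathcal L}^1_p$. Let $w$ be the potential with trace $u_0^+$. By (3.2), $w\ge0$ and $w\ge u$. Applying (3.4) to $w$ and to $w-u$ gives
$$\partial_\nu w\le0\ \text{ on }\{u_0\le0\},\qquad\partial_\nu w\le\partial_\nu u\le0\ \text{ on }\{u_0>0\}.$$
By (a), $w\le0$. Hence $u\le0$. ∎

## 4. Estimate of the flux

The next lemma describes the limits as $\varepsilon\to0$. It is essential that the constant in (4.1) does not depend on $s$ or $K$.

**Lemma 4.1.** *Let $s\in(1,2]$. Let $\psi^j$ satisfy Assumption 2.1 $(M,\varepsilon^j)$, with $\varepsilon^j\to0$ and $\psi^j(0)=0$. Let $u^j\ge0$ be potentials whose densities are integrable to a power in $[s,2]$, and suppose*
$$\partial_\nu u^j=g^j-\mu^j,\qquad g^j,\mu^j\ge0 .$$
*Suppose that, for some $K$ and some points $Y^j\in\Delta_1$,*
$$\mathcal M_sH_{u^j}(Y^j)\le K,\qquad u^j(A_2^-)\le K,\qquad\mathcal M_sg^j(Y^j)\to0 .$$
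*Then, along a subsequence:*

- *$\psi^j$ converges locally uniformly to a function of $x'$ alone, which defines a cylinder $\mathcal Q=\mathbb R\times\Omega$;*
- *$u^j\to u$ locally smoothly in $\mathcal Q$;*
- *$u^j_0\to u_0$ and $\mu^j\rightharpoonup\mu$ in $L_{s,\mathrm{loc}}$.*

*The limit satisfies $Du\in L_{2,\mathrm{loc}}(\overline{\mathcal Q})$ and $\partial_\nu u=-\mu$ weakly. For $R\ge1$,*
$$\sup_{\mathcal Q_R}u+\int_{\Delta_R}\mu\le C(d,M,R)\,u(A_2^-).\tag{4.1}$$

*Proof.* **Step 1: the limit.** For $R\ge1$ we have $(H_{u^j}^s)_{\Delta_R}\le K^s$. Interior estimates and integration along vertical lines give local bounds for $u^j$ in the interior, and
$$(|u^j_h|^s)_{\Delta_R}\le C(KR)^s,\qquad0\le h\le R .$$
Also $\mu^j\le g^j+C\boldsymbol N(Du^j)$ and $|u^j_h-u^j_0|\le h\boldsymbol N(Du^j)$. The asserted convergences follow. By Fatou's lemma, $V=\sup_{h>0}|(Du)_h|$ satisfies $(V^s)_{\Delta_R}\le K^s$.

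By (3.6), the term $\mathcal E$ in (3.5) tends to zero, so
$$\int_{\mathcal Q}(Du\cdot D\phi-u\phi_t)=-\int\Phi\mu .$$
Compare this with the divergence theorem on $\{x^1>\psi+h\}$. We see that the conormal derivatives of the translates $u(\cdot+he_1)$, which are bounded by $CV$, converge weakly in $L_{s,\mathrm{loc}}$ to $-\mu$ as $h\to0$.

**Step 2: representation.** Let $P$ be the Neumann heat kernel of $\Omega$. By flattening, even reflection and Aronson's theorem [A], it has two-sided Gaussian bounds with constants depending only on $d$ and $M$.

The translates of $u$ are smooth on $\overline{\mathcal Q}$ and have polynomial growth, so Duhamel's formula applies to them. Letting $h\to0$, we obtain for $(t,x)\in\mathcal Q$ and a.e. $\tau<t$
$$u(t,x)+\int_\tau^t\!\!\int_{\mathbb R^{d-1}}P\big(t-t',x,(\psi(y'),y')\big)\mu(t',y')\,dy'dt'=\int_\Omega P(t-\tau,x,y)u(\tau,y)\,dy.\tag{4.2}$$
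Since $\mu\ge0$, averaging in $\tau$ gives
$$m(R):=\sup_{\mathcal Q_R}u\le CKR,\qquad R\ge1 .$$

In the energy identity for the translates, the boundary term is therefore bounded by a local integral of $CV$. Hence $Du\in L_{2,\mathrm{loc}}(\overline{\mathcal Q})$. The weak formulation for general test functions follows from that for the translates.

**Step 3: removing $K$.** By Harnack's inequality, there is $n=n(d,M)\ge1$ such that $u(A_{2R}^-)\le CR^nu(A_2^-)$ for $R\ge1$. Put $m^*=\sup_{R\ge1}R^{-n}m(R)$, which is finite by Step 2.

Apply (4.2) with $(t,x)\in\mathcal Q_R$ and $\tau\in(-20R^2,-18R^2)$. This time is earlier than that of $A_{2R}^-$. Thus, on the set where $|y|\le R/\eta$ and the height of $y$ is at least $\eta R$, Harnack's inequality gives $u(\tau,y)\le C_\eta u(A_{2R}^-)$. Elsewhere we use
$$u(\tau,y)\le Cm^*R^n(1+|y|/R)^n .$$
By the Gaussian upper bound, this second region contributes at most $\frac12m^*R^n$ if $\eta=\eta(d,M)$ is small enough. Hence $m^*\le Cu(A_2^-)+\frac12m^*$, which bounds the first term in (4.1).

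For the second term, use (4.2) at $A_R^+$ with the same $\tau$, together with the Gaussian lower bound. ∎

**Proposition 4.2.** *There is $C_0=C_0(d,M)$ with the following property. For $s\in(1,2]$ and $\eta>0$, there are $\varepsilon>0$ and $C_\eta$, depending on $d,M,s,\eta$, such that the following holds under Assumption 2.1. Let $u\ge0$ be a potential with density in $L_p$, $s\le p\le2$, and let $\partial_\nu u=g-\mu$ with $g,\mu\ge0$. Then, for all $Y\in\Delta_r(Z)$,*
$$(\mu)_{\Delta_r(Z)}\le C_0\,a_r(Z)+\eta\,\mathcal M_sH_u(Y)+C_\eta\,\mathcal M_sg(Y).\tag{4.3}$$

*Proof.* Let $C_0=2C(d,M,1)$, with the constant from (4.1). Suppose that (4.3) fails with $\varepsilon=1/j$ and $C_\eta=j$ for each large $j$. By translation and scaling, we may assume that the cube is $\Delta_1$, that $\psi^j(0)=0$, and that $(\mu^j)_{\Delta_1}=1$. Then
$$u^j(A_2^-)\le1/C_0,\qquad\mathcal M_sH_{u^j}(Y^j)\le1/\eta,\qquad\mathcal M_sg^j(Y^j)\le1/j .$$
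Lemma 4.1 gives $1=(\mu)_{\Delta_1}\le\frac12$, a contradiction. ∎

## 5. Solvability for $q$ close to $1$

### 5.1. Solutions with capped flux

**Lemma 5.1.** *Let $E\subset\mathbb R^d$ be bounded and measurable, $\lambda>0$, and $0\le g\in L_q$. There is $\mu$ with $0\le\mu\le\lambda1_E$ such that $u=\mathcal R(g-\mu)$ satisfies*
$$u\ge0,\qquad\mu=\lambda\ \text{ a.e. on }E\cap\{u_0>0\}.$$

*Proof.* The map $f\mapsto(\mathcal Rf)_0|_E$ is compact from $L_q$ to $L_q(E)$. By Schauder's theorem,
$$\mu\mapsto\lambda1_E\min\big\{1,\ j\,(\mathcal R(g-\mu))_0^+\big\}$$
has a fixed point $\mu^j$ in the set $\{0\le\mu\le\lambda1_E\}$. Put $u^j=\mathcal R(g-\mu^j)$. On $\{u^j_0<0\}$ we have $\partial_\nu u^j=g\ge0$, so $u^j\ge0$ by Lemma 3.5(b).

Take a weak limit $\mu$ of $\mu^j$. Since $u^j_0\to u_0$ in $L_q(E)$, we have $\mu^j\to\lambda$ in measure on $E\cap\{u_0>0\}$. ∎

**Proposition 5.2.** *Suppose that $E$ is contained in a cube $\Delta^0$ of radius $R$, and that $|E\cap\Delta_r(Z)|\ge\kappa|\Delta_r|$ for all $Z\in E$ and $r\le2R$. There is $q_0=q_0(d,M,\kappa)\in(1,2)$ such that, for $q\in(1,q_0)$ and $\varepsilon=\varepsilon(d,M,\kappa,q)$ small, the function $\mu$ of Lemma 5.1 satisfies*
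$$\|\mu\|_q\le C(d,M,\kappa,q)\|g\|_q .$$

*Proof.* Let $s=(1+q)/2$, and put $F=\eta\mathcal M_sH_u+C_\eta\mathcal M_sg$, with $\eta$ to be chosen.

Let $\Delta$ be a parabolic dyadic subcube of $\Delta^0$, of radius $r$, that contains a point $Z\in E$. Then $\Delta\subset\Delta_{2r}(Z)$. By (4.3) and $\mu\le\lambda$,
$$(\mu)_\Delta\le\min\{\lambda,Ca_{2r}(Z)\}+CF(Y),\qquad Y\in\Delta .$$
At a.e. point of $E$, either $\mu=\lambda$, or $u_0=0$ and $\mu\ge-\partial_\nu u$. By Lemma 3.2(a), it follows that $\mu\ge\min\{\lambda,ca_{2r}(Z)\}$ on a subset of $\Delta_{2r}(Z)$ of measure at least $\frac\kappa2|\Delta_{2r}|$. Hence the dyadic maximal operator $\mathcal M^0$ of $\Delta^0$ satisfies
$$\mathcal M^0\mu\le C\mathcal M_{1/2}\mu+CF,\qquad C=C(d,M,\kappa).\tag{5.1}$$
Note that $\|\mathcal M_{1/2}\mu\|_q\le C(d)\|\mu\|_q$, uniformly for $q\in[1,2]$.

For $\tau>\tau_0:=(\mu)_{\Delta^0}$, the Calderón–Zygmund decomposition gives
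$$\int_{\{\mu>\tau\}}\mu\le2^{d+1}\tau\,|\{\mathcal M^0\mu>\tau\}|.$$
Multiply by $(q-1)\tau^{q-2}$ and integrate over $(\tau_0,\infty)$. This yields
$$\|\mu\|_q^q\le2^{d+1}(q-1)\|\mathcal M^0\mu\|_q^q+\tau_0^q|\Delta^0|.\tag{5.2}$$

By Lemma 3.5(a), $u\le\mathcal Rg$. So (4.3) on $\Delta^0$ and (3.1) give $\tau_0|\Delta^0|^{1/q}\le C\|g\|_q+\|F\|_q$. By (3.1) again,
$$\|F\|_q\le C(d,M,q)\big(\eta\|\mu\|_q+(\eta+C_\eta)\|g\|_q\big).$$
Combining these bounds with (5.1) and (5.2), we obtain
$$\|\mu\|_q\le\big(C'(q-1)^{1/q}+C''\eta\big)\|\mu\|_q+C\|g\|_q .$$
Here $C'=C'(d,M,\kappa)$ does not depend on $q$, and $C''$ does not depend on $\eta$.

Choose $q_0$ so that $C'(q-1)^{1/q}\le\frac14$ for $q<q_0$. Then choose $\eta=1/(4C'')$, and finally $\varepsilon$ from Proposition 4.2. Since $\mu$ is bounded and has bounded support, the first term on the right can be absorbed. ∎

### 5.2. Proof of Theorem 2.4

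(a) Let $u$ be a solution with zero data. It is a potential by Lemma 3.3, and $\partial_\nu u=0$ a.e. on $\{u_0\ne0\}$. Lemma 3.5(b), applied to $\pm u$, gives $u=0$.

(b) By Theorem 3.1 we may subtract a potential whose trace extends $g_{\mathcal D}$. By linearity we may then assume that $g_{\mathcal D}=0$ and $g=g_{\mathcal N}1_{\mathcal N}\ge0$.

Put $E^j=\mathcal D$ if $\mathcal D$ is bounded, and otherwise
$$E^j=(\mathcal D\cap\Delta_j)\cup(\Delta_{2j}\setminus\Delta_j).$$
These sets satisfy the hypothesis of Proposition 5.2, with $c(d)\kappa$ in place of $\kappa$. Let $\mu^j$ and $u^j$ be given by Lemma 5.1 with $E=E^j$ and $\lambda=j$. Then $\|\mu^j\|_q\le C\|g\|_q$.

A subsequence of $\mu^j$ converges weakly to some $\mu\ge0$ that vanishes on $\mathcal N$. Put $u=\mathcal R(g-\mu)$. Then $u\ge0$, $u^j_0\to u_0$ in $L_{q,\mathrm{loc}}$, and
$$|E^j\cap\{u^j_0>0\}|\le j^{-q}\|\mu^j\|_q^q\to0 .$$
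Hence $u_0=0$ a.e. on $\mathcal D$. So $u$ solves (1.1), and (2.2) follows from Theorem 3.1 and (3.1). ∎

## 6. Higher regularity

Fix $1<q<p\le2$ and $1<s<s_1<\min\{q,q_0\}$. Let $g\ge0$ be bounded, compactly supported, and zero on $\mathcal D$. Let $u=\mathcal R(g-\mu)\ge0$ be the solution constructed in Section 5.2 with exponent $s_1$. For small $\varepsilon$, Assumption 2.3 forces $\mathcal D$ to be unbounded, so Assumption 2.2 holds at all scales.

### 6.1. A level set estimate

**Proposition 6.1.** *There is $C_1=C_1(d,M,\kappa,p,L)$ with the following property. For $B,K\ge1$ there are $\varepsilon,\gamma>0$ such that the following holds under Assumptions 2.1–2.3. If a cube $\Delta$ contains points $Y$ and $Y'$ with*
$$\mathcal M\mu(Y')\le1,\qquad\mathcal M_sH_u(Y)\le K,\qquad\mathcal M_sg(Y)\le\gamma,$$
*then $|\{\mathcal M(\mu1_\Delta)>B\}|\le C_1B^{-p}|\Delta|$.*

*Proof.* Suppose that the conclusion fails for a sequence with $\varepsilon=\gamma=1/j$, normalized so that $\Delta=\Delta_1$ and $\psi^j(0)=0$. In this proof, $C$ depends only on $d,M,\kappa,p,L$.

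The set $\mathcal D^j$ contains a point $Z\in\Delta_1$, since otherwise $\mu^j=0$ on $\Delta_1$. By Harnack's inequality, Lemma 3.2(a) and Assumption 2.2,
$$u^j(A_2^-)\le Ca_{1/2}(Z)\le C(\mu^j)_{\Delta_2}\le C .$$
So Lemma 4.1 applies, and the limit satisfies $u\le C$ in $\mathcal Q_{200}$.

If $\Lambda^j\cap\Delta_4=\emptyset$ for infinitely many $j$, then $\Delta_4\subset\mathcal D^j$ for these $j$. Lemma 3.2(b) gives $\limsup\|\mu^j\|_{L_2(\Delta_1)}\le C$, which is a contradiction when $C_1$ is large. We may therefore assume that there are points $Z^j\in\Lambda^j\cap\Delta_4$, and that they converge.

**Step 1: the limiting model.** Apply Assumption 2.3 at $Z^j$ with $r=100$, and regard the models $(\bar\psi^j,\Sigma^j)$ and the functions $v^j$ in the present coordinates. Pass to a subsequence along which the signed distances to $\partial\Sigma^j$, taken positive in $\Sigma^j$, converge to a function $\varrho$. Put $\Sigma=\{\varrho>0\}$.

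The corkscrew condition passes to the limit. Thus $\{\varrho=0\}=\partial\Sigma$ has measure zero, and $\delta=|\varrho|$. In the region where the models apply, $u_0=0$ on $\mathbb R\times\Sigma$, and $\mu=0$ on $\{\varrho<0\}$.

The functions $\bar\psi^j$ and $\psi^j$ have the same limit there. Along a further subsequence, $v^j$ converges to a positive harmonic function $v\in W^1_2$ with zero Neumann data on $\{\varrho<0\}$. By Fatou's lemma, $v$ satisfies the rescaled form of (2.1).

**Step 2: $u\le Cv$ at heights less than $3$ above $\Delta_{10}$.** Put $w=u-C^*v$, with $C^*$ to be chosen. This is a weak solution for test functions that vanish near the part of the boundary above $\overline\Sigma$.

For $l\ge0$, the function $(w-l)^+$ has zero trace on $\mathbb R\times\Sigma$. By the corkscrew condition and Poincaré's inequality, it can be approximated locally in $L_2(dt;W^1_2)$ by such test functions. Hence the Caccioppoli inequalities hold at all levels $l\ge0$. De Giorgi's estimate gives
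$$\sup_{\mathcal Q^-_{\rho/2}(Z)}w^+\le C\big((w^+)^2\big)^{1/2}_{\mathcal Q^-_\rho(Z)},\tag{6.1}$$
where $\mathcal Q_\rho^-(Z)$ is the part of $\mathcal Q_\rho(Z)$ up to the time of $Z$.

We iterate as in [DS]. For constants $\theta$ and $A$, let $\mathrm P(\rho,m)$ be the statement:

> $w\le m$ in $\mathcal Q^-_\rho(Z)$, and $w\le-Am$ at the points of $\mathcal Q^-_\rho(Z)$ with height at least $\theta\rho$.

Assume $\mathrm P(\rho,m)$. By (6.1), $w\le C\theta^{1/2}m$ in $\mathcal Q^-_{\rho/2}(Z)$. Harnack's inequality for $m-w$ gives $m-w\ge c_0(1+A)m$ at the points of $\mathcal Q_{\rho/2}^-(Z)$ with height at least $\theta\rho/2$. Here $c_0=c_0(d,M)\in(0,1)$ does not depend on the small number $\theta$. Choose $A=2/c_0$, and $\theta$ so small that $C\theta^{1/2}\le c_0/2$. Then $\mathrm P(\rho/2,c_0m/2)$ holds.

Since $u\le C$, and $v\ge c$ at heights at least $3\theta$, the statement $\mathrm P(3,C)$ holds for all $Z\in\Delta_{10}$ if $C^*$ is large. By induction, $w<0$ on the whole vertical segment of length $3$ above $Z$.

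**Step 3: conclusion.** Let $\tau>0$. Cover $\Delta_1\cap\{\varrho>\tau\}$ by finitely many cubes $\Delta_{r_i}(Z_i)$ with bounded overlap, where $r_i=\delta(Z_i)/10$. For large $j$, $\Delta_{4r_i}(Z_i)\subset\mathcal D^j$. Lemma 3.2(b), Step 2, Harnack's inequality for $v$, and (2.1) give
$$\limsup_j\int_{\Delta_1\cap\{\varrho>\tau\}}(\mu^j)^p\le C\sum_i|\Delta_{r_i}|\Big(\frac{u(A^+_{4r_i}(Z_i))}{r_i}\Big)^p\le C\sum_i\int_{\Delta_{r_i}(Z_i)}\Big(\frac{v_\delta}{\delta}\Big)^p\le C .$$
On $\Delta_1\cap\{\varrho<-\tau\}$ we have $\mu^j=0$ for large $j$. Finally, $\mu^j\le C\boldsymbol N(Du^j)$, so
$$\int_{\Delta_1\cap\{|\varrho|\le\tau\}}\mu^j\le CK\,|\Delta_1\cap\{|\varrho|\le\tau\}|^{1/s'},$$
which tends to zero with $\tau$.

The weak type $(p,p)$ and $(1,1)$ bounds for $\mathcal M$ now give $\limsup_j|\{\mathcal M(\mu^j1_{\Delta_1})>B\}|\le CB^{-p}$. This is a contradiction when $C_1$ is large. ∎

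### 6.2. Proof of Theorem 2.5

Take a Whitney decomposition of $\{\mathcal M\mu>\lambda\}$, and apply Proposition 6.1 to $u/\lambda$ on fixed dilates of the Whitney cubes. For $B\ge B_0(d)$ and all $\lambda>0$ we obtain
$$|\{\mathcal M\mu>B\lambda\}|\le C_2B^{-p}|\{\mathcal M\mu>\lambda\}|+|\{\mathcal M_sH_u>K\lambda\}|+|\{\mathcal M_sg>\gamma\lambda\}|,\tag{6.2}$$
where $C_2$ is independent of $B$ and $K$.

So far we know only that $\mu\in L_{s_1}$. We therefore use
$$\Psi(\lambda)=\lambda^{s_1}\min\{\lambda,l\}^{q-s_1},\qquad l>0 .$$
The function $\Psi(\lambda)/\lambda^{s_1}$ is nondecreasing, $\Psi(\lambda)/\lambda^q$ is nonincreasing, and $I=\int\Psi(\mathcal M\mu)$ is finite.

Fix $s_2\in(s,s_1)$. The sublinear map $f\mapsto\mathcal M_sH_{\mathcal Rf}$ is bounded on $L_{s_2}$ and on $L_2$, by (3.1) and Lemma 3.5(a). The Marcinkiewicz argument gives
$$\int\Psi(\mathcal M_sH_u)\le C_3\int\Psi(|g-\mu|)\le C_3\big(I+\|g\|_q^q\big),$$
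with $C_3$ independent of $l$. Integrating (6.2) against $d\Psi(\lambda)$ yields
$$B^{-q}I\le C_2B^{-p}I+C_3K^{-s_1}\big(I+\|g\|_q^q\big)+C\gamma^{-q}\|g\|_q^q .$$

Choose $B$ with $C_2B^{q-p}\le\frac14$. Then choose $K$ with $C_3B^qK^{-s_1}\le\frac14$, and then $\varepsilon$ and $\gamma\le1$ from Proposition 6.1. Absorbing and letting $l\to\infty$, we get $\|\mu\|_q\le C\|g\|_q$. By Theorem 3.1 and (3.1), this gives (2.2).

General data are handled by density, linearity, and the reduction in Section 5.2. Uniqueness is Theorem 2.4(a). ∎

### 6.3. Proof of Corollary 2.6

(a) Use as the model at $Z=(t,x')\in\Lambda$ the rescaled slice at time $t$. The hypothesis on the motion of $\Sigma_t$ implies that $x'\in\partial\Sigma_t$, and it gives the required approximation.

Let $v$ be a multiple of the mixed Green function of this slice, with pole at height $2$ above the origin. It dominates the same multiple of the Dirichlet Green function, which gives the first bound in (2.1). The second is the energy estimate. For the third, note that $v_\delta/\delta\le\sup_{0<h<1}|(Dv)_h|$ on $\Sigma\cap B'_{1/2}$. This function is bounded in $L_p$ by the elliptic estimate, applied to the regular part of $v$.

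(b) We show that these models are admissible for every $p<2$, using the translation method of Savaré [S97a]; see also [BN].

Let $\Omega=\{x^1>\bar\psi\}$, and let $F\ge0$ be a bump function supported near the point at height $2$ above the origin. Let $v$ minimize
$$J(v)=\int_\Omega\big(\tfrac12|Dv|^2-Fv\big)$$
among functions with zero trace on $\Sigma$. After multiplication by a constant, the first two bounds in (2.1) hold as in (a).

Let $v^\tau$ be the translate of $v$ parallel to $\partial\Omega$ that replaces $x^2$ by $x^2+\tau$, for small $\tau>0$. It also vanishes on $\Sigma$, so
$$\tfrac12\|D(v^\tau-v)\|_2^2=J(v^\tau)-J(v)=\int F(v-v^\tau)\le C\tau .$$
The trace of $v-v^\tau$ is zero on $\Sigma$, and equals $v_0$ on the strip $S_\tau=\{\varphi-\tau<x^2<\varphi\}$. The trace and Poincaré inequalities on cubes of size $\tau$ give $\int_{S_\tau}v_0^2\le C\tau^2$.

Harnack's inequality, with even reflection across the Neumann part, then yields
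$$\int_{\Sigma\cap B'_{1/2}\cap\{\tau\le\delta<2\tau\}}(v_\delta/\delta)^2\le C .$$
The domain of integration has measure at most $C\tau$. By Hölder's inequality, the integral in (2.1) is at most $C\sum_{i\ge0}2^{-i(1-p/2)}$, which is finite. Now apply Theorem 2.5 with some $p\in(q,2)$. ∎

## 7. A counterexample

We prove Theorem 2.7. The boundary will have outward cusps at the times of a Cantor set. These cusps make the absorption on nearby Dirichlet intervals too weak for the flux to be integrable.

### 7.1. The construction

Let $F\subset[0,1]$ be the central Cantor set with ratio $\rho\in(\frac14,\frac13]$. Its $j$-th generation consists of $2^j$ intervals $I$ of length $\rho^j$. Put
$$\psi(t)=\varepsilon'\operatorname{dist}(t,F)^{1/2},\qquad\varepsilon'\le\tfrac12 .$$
For any interval $I$ and $t\in I$,
$$\int_I\frac{|\psi(t)-\psi(\tau)|^2}{|t-\tau|^2}\,d\tau\le C\varepsilon'^2\Big(1+\log^+\frac{|I|}{\operatorname{dist}(t,F)}\Big).$$
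Since $F$ is porous, the average of the right side over $I$ is at most $C\varepsilon'^2$. By Strichartz's criterion [St80], Assumption 2.1 $(0,\varepsilon)$ holds if $\varepsilon'$ is a small multiple of $\varepsilon$.

For each interval $I$ of the construction, let $J_I$ be the concentric open interval of length $\kappa|I|$, where $\kappa<\frac1{100}$. Put
$$E=(-\infty,-2)\cup\bigcup_IJ_I,\qquad\mathcal D=E\times\mathbb R^{d-1}.$$
The set $\mathcal D$ satisfies the corkscrew condition. Let $g_{\mathcal N}\ge0$ be a nonzero test function supported in $\{-2<t<-1\}$. We choose $\rho$ and $\kappa$ below.

Suppose that $u$ satisfies (1.1) with $q\in[1,2]$. By Lemma 3.3, $u=0$ for $t<-2$. With $\Gamma'$ the heat kernel of $\mathbb R^{d-1}$, put
$$w(t,x)=\int u(t,x,x')\,\Gamma'(3-t,x')\,dx',\qquad t<2 .$$
Then $w_t=w_{xx}$ for $x>\psi(t)$, and
$$\int_{-3}^2\sup_x|w_x(t,x)|\,dt<\infty .\tag{7.1}$$
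On the boundary, $w=0$ a.e. on $E$. Off $E$ we have $w_x\le0$ a.e., with equality for $t>-1$.

### 7.2. A comparison principle

Let $0\le m_T\in C_c^\infty(\psi(T),\infty)$ have integral $1$. Let $W$ be the bounded solution of $W_t+W_{xx}=0$ for $t<T$, with zero boundary values and $W(T,x)=\int^xm_T$. Put $m=W_x$. By translation in $x$ and the maximum principle, $m>0$ for $t<T$.

**Lemma 7.1.** *There is $\sigma=\sigma(\varepsilon')>0$, independent of $\rho$, such that*
$$m\le C\min\{1,\ x+\operatorname{dist}(t,F)^{1/2}\}^\sigma .$$
*The constant $C$ depends on $\varepsilon'$, on bounds for $m_T$ and its derivatives, and on the distance from its support to $\psi(T)$.*

*Proof.* Since $\psi\ge0$, the maximum principle gives $W\le Cx$. Extend $W$ by zero for $0<x\le\psi(t)$, and also for $t>T$ near the boundary.

Let $t_0\in F$, and suppose that $W\le Ax$ in the box $\{0<x<r,\ |t-t_0|<r^2\}$, with $r$ small. Then $Ax-W$ is a nonnegative adjoint supersolution there. By porosity, it equals $Ax$ on a box of size $c\varepsilon'r$ located at times in $(t_0+r^2/2,t_0+r^2)$. Harnack's inequality and Hopf's lemma give $Ax-W\ge c(\varepsilon')Ax$ in the box of size $r/2$.

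Iterating, we get $W\le C(x+\operatorname{dist}(t,F)^{1/2})^{1+\sigma}$ near $F\times\{0\}$. At the scale $\operatorname{dist}(t,F)^{1/2}$, the rescaled boundary is Lipschitz in time. Interior and boundary gradient estimates finish the proof. ∎

**Lemma 7.2.** *Let $z$ be smooth for $x>\psi(t)$, $t_1<t\le T$, with polynomial growth in $x$. Suppose that:*

- *$z_t-z_{xx}\le f$ for some $f\ge0$, and $z(t_1,\cdot)\le0$;*
- *$\sup_x(|z_x|m)$ is integrable in $t$, and $z$, $z_x$ have boundary limits for a.e. $t$;*
- *$z_x\ge0$ a.e. on the part of the boundary where $z>0$.*

*Then $\int z^+(T,x)\,m_T(x)\,dx\le\iint fm$.*

*Proof.* For small $h>0$, the level set $\{W=h\}$ is a smooth curve $x=\psi_h(t)$, $t<T$, with $\psi_h'=m_x/m$. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $0\le\beta'\le1$. Integration by parts gives
$$\frac d{dt}\int_{\psi_h}^\infty\beta(z)m\,dx\le\int fm\,dx-\beta'(z)z_xm\big|_{x=\psi_h}.$$
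The positive part of the last term tends to zero in $L_1(dt)$ as $h\to0$, by dominated convergence. Integrate in $t$, and let $\beta(z)$ increase to $z^+$. ∎

Applying Lemma 7.2 to $z=-w$ with $t_1=-3$ shows that $w\ge0$. Since $g_{\mathcal N}\not\equiv0$, the strong maximum principle gives $w>0$ for $t>-1$.

### 7.3. Proof of Theorem 2.7

Choose $\rho>\frac14$ so close to $\frac14$ that
$$2\rho^{(1+\sigma)/2}<1<2\rho^{1/2}.\tag{7.2}$$
For an interval $I=[a,a+r^2]$ of the construction, put
$$\ell(I)=\min_{2r\le x\le3r}w(a-r^2/4,x)>0 .$$
We claim that there is an absolute constant $c_1>0$ with the following property. For every $N\ge2$, if $\kappa$ is small enough depending on $N$, then
$$\ell(I')\ge c_1\ell(I)\quad\text{whenever }I'\subset I\text{ is }N\text{ generations below }I.\tag{7.3}$$

Write $I'=[a',a'+r'^2]$. Put $t_1=a-r^2/4$ and $T=a'-r'^2/3$, and let $m_T$ be a rescaled standard bump on $[2r',3r']$.

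Let $\underline w$ be the caloric function on the whole line with data $\ell(I)1_{[2r,3r]}$ at time $t_1$. Then $\underline w_x\ge0$ for $x\le2r$. Also $\underline w(T,\cdot)\ge c_0\ell(I)$ on $[0,r]$, with $c_0>0$ absolute.

For each $J=J_{\tilde I}$ with $\tilde I\subset I$, let $\chi_J$ be a product cut-off supported in a box of size $C|J|^{1/2}$ over the doubled interval $2J$. We take it equal to $1$ on the boundary over $J$, and independent of $x$ near the boundary. The intervals $2J$ are disjoint and do not contain $T$. No other component of $E$ meets $[t_1,T]$. Put
$$z=\Big(1-\sum_J\chi_J\Big)\underline w-w .$$
On the boundary, $z=0$ on $E$ and $z_x\ge0$ off $E$. Moreover, $z_t-z_{xx}\le C\ell(I)|J|^{-1}$ on the box of $J$, and $z$ is caloric outside the boxes.

By Lemma 7.1, rescaled so that $r=1$, we have $m\le C_Nr^{-1}(|\tilde I|/|I|)^{\sigma/2}$ on the box of $J_{\tilde I}$. Together with (7.1) and (7.2), this shows that $\sup_x(|z_x|m)$ is integrable. Lemma 7.2 gives
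$$\int z^+(T,\cdot)\,m_T\le C_N\,\ell(I)\,\kappa^{1/2}\sum_{i\ge0}\big(2\rho^{(1+\sigma)/2}\big)^i\le\tfrac12c_0\ell(I)$$
for small $\kappa$. Hence $\int w(T,\cdot)m_T\ge\frac12c_0\ell(I)$, and Harnack's inequality proves (7.3).

Now choose $N$ with $c_1(2\rho^{1/2})^N\ge1$, and then choose $\kappa$. For a.e. $t\in J_I$ the function $w$ vanishes on the boundary, while $w(t,2r)\ge c\,\ell(I)$ by Harnack's inequality. Therefore
$$\int_{J_I}\sup_x|w_x|\,dt\ge c\kappa|I|^{1/2}\ell(I).$$
By (7.3), the intervals of generation $iN$ contribute at least
$$c\kappa\big(c_1(2\rho^{1/2})^N\big)^i\ell([0,1])\ge c\kappa\,\ell([0,1]).$$
Summing over $i$ contradicts (7.1). ∎
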